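# Rigid tableaux and weight multiplicities without crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Oh proved that rigid and spin rigid tableaux count certain weight multiplicities of orthogonal Lie algebras and of affine Kac–Moody algebras. Their proof uses crystal bases and Young walls. We give a short proof from Weyl's character formula and textbook facts about Schur functions. One argument covers types $B$ and $D$ and all levels, and it determines the whole finite-dimensional character.

## 1. Introduction

### 1.1 The theorem

Fix $k\ge2$. For $m,s\ge0$, let $\mathcal T_s(m)$ be the set of fillings of skew shapes $\lambda/(s^{k-1})$, where $\lambda$ has at most $k$ parts, that use each of $1,\dots,m$ once and have decreasing rows and columns.

We identify a filling with its list of possibly empty rows $(R_1,\dots,R_k)$. Sliding the last row to the left relative to the others preserves the column condition, so $\mathcal T_{s-1}(m)\subseteq\mathcal T_s(m)$. Put $\mathcal T_s(m)=\emptyset$ for $s<0$, and put
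$$p=\begin{cases}1&\text{if }m+s\text{ is odd},\\2&\text{if }m+s\text{ is even}.\end{cases}$$

The tableaux of [KLO] are the following.

- The set of *rigid tableaux* is ${}_s\mathfrak B_m^{(k)}=\mathcal T_s(m)\setminus\mathcal T_{s-1}(m)$.
- The set ${}_s\mathfrak D_m^{(k)}$ of *spin rigid tableaux* consists of the elements of $\mathcal T_s(m)\setminus\mathcal T_{s-2}(m)$ for which
$$\text{exactly $p$ of the numbers } |R_1|,\dots,|R_{k-1}|,\ |R_k|+s\text{ are odd}.\tag{1}$$

We use the standard coordinates for $B_n$ and $D_n$. The positive roots are $\epsilon_i\pm\epsilon_j$ for $i<j$, together with the $\epsilon_i$ in type $B$. We have $\omega_n=(\frac12,\dots,\frac12)$, and in type $D$ also $\omega_{n-1}=\omega_n-\epsilon_n$. Write $L(\xi)$ for the irreducible module of highest weight $\xi$. Put $\tilde\omega_t=(1^t,0^{n-t})$ and
$$\xi_s=(k-2)\omega_n+\tilde\omega_{n-s}=k\omega_n-(0^{n-s},1^s).$$

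**Theorem 1** (Kim–Lee–Oh [KLO, Introduction and §6]). *Let $k\ge2$ and $0\le s\le n$.*

**(B)** *In type $B_n$, for $0\le m\le n$,*
$$\dim L(\xi_s)_{\xi_m}=|{}_s\mathfrak B_m^{(k)}|.$$

**(D)** *In type $D_n$, for $0\le m\le n-1$,*
$$\dim L(\xi_s)_\mu=|{}_s\mathfrak D_m^{(k)}|,\qquad\text{where }\mu=k\omega_n-(0^{n-m-1},1^m,p).$$

**(Affine)** *Let $\eta$ be a staircase dominant maximal weight of the level $k$ module $V(\Lambda)$. If $\eta$ has type $B$ and index $(m,s)$, then $\dim V(\Lambda)_\eta=|{}_s\mathfrak B_m^{(k)}|$. If it has type $D$ and index $(m,s-1)$, then $\dim V(\Lambda)_\eta=|{}_s\mathfrak D_m^{(k)}|$.*

Staircase weights are recalled in §4. In the notation of [KLO],
$$\mu=\begin{cases}(k-2)\omega_n+\tilde\omega_{n-m-1}&\text{if }p=1,\\(k-3)\omega_n+\omega_{n-1}+\tilde\omega_{n-m-1}&\text{if }p=2,\end{cases}$$
and only $p=1$ occurs there when $k=2$. For $m=n$ the weight $\mu$ is undefined, but the affine assertion still makes sense, and we prove it too. The later sections of [KLO] count these tableaux in special cases. That is a separate problem, which we do not revisit.

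### 1.2 Previous work

The proof in [KLO] embeds the crystal of $V(\Lambda)$ in a tensor product of Kang's crystals of Young walls. It then identifies the required connected component through a statistic preserved by the Kashiwara operators.

The most direct route previously known to me uses crystals of finite type instead. Oh and Scrimshaw [OS, §§6–7] model these crystals by semistandard rigid and spin rigid tableaux. Kwon's earlier spinor model ([Kw1], reviewed in [Kw2, §3]) covers all highest weights, and its residue conditions are sliding conditions of the same kind. These approaches need the theory of crystal bases and the tensor product rule. They also need a proof that the proposed set of tableaux is stable under the crystal operators and is connected.

For $s=0$, the character identity behind the theorem is a bounded Littlewood identity. See Macdonald [Mac, I.5, Ex. 16] for type $B$ and Okada [Ok] for type $D$. Bressoud [Br] gave an elementary inductive proof of Macdonald's identity. Krattenthaler [Kr] found Schur expansions of characters of nearly rectangular shape, and [HKKO] treats related identities by Pfaffian methods.

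### 1.3 What is new

The contribution of this paper is the proof, which has three steps.

1. A generating function for the tableaux is Weyl invariant, by an involution that moves only one letter.
2. Without the bound on the number of rows, the same sum is given by Littlewood's classical product.
3. After multiplication by the Weyl denominator, the extra rows do not affect the terms that determine the character. This is a degree count.

No crystal, quantum group or Pfaffian occurs, and none of the results in §1.2 is used. In particular, the bounded Littlewood identities just mentioned come out of the argument as its case $s=0$.

Several ingredients have familiar antecedents. Recognizing a character from the dominant terms of its product with the Weyl denominator is standard; see for example [Li]. The involution is in the spirit of Bender and Knuth [BK]. Agreement with an unbounded formula in a stable range is the theme of the stable branching rules [HTW, Kw2]. Counting rigid tableaux by a difference, which is immediate from the definition, also appears in [KLO, §8].

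## 2. A character formula

Put $d=1$ in type $B$ and $d=2$ in type $D$.

A *walk* is a sequence $\nu^0,\dots,\nu^n$ of weakly decreasing vectors in $\mathbb Z^k$ whose steps $\nu^i-\nu^{i-1}$ lie in $\{0,1\}^k$. The *size* $u_i$ of step $i$ is its number of ones. The *weight* of the walk is
$$\operatorname{wt}=k\omega_n-(u_1,\dots,u_n)=\left(\tfrac k2-u_1,\dots,\tfrac k2-u_n\right).$$
Let $F_s=\sum e^{\operatorname{wt}}$, summed over the walks that start at $(0,\dots,0,-s)$ and end in $d\mathbb Z^k$. Put $F_s=0$ for $s<0$.

**Theorem 2.** *For $k\ge2$ and $0\le s\le n$, we have $\operatorname{ch}L(\xi_s)=F_s-F_{s-d}$.*

### 2.1 The classical facts used

**Weyl's formula** [Hu, §24]. The Weyl group $W$ acts by permutations and sign changes of the coordinates, with the number of sign changes divisible by $d$. Put
$$\Delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha}),\qquad \rho_i=n-i+c,$$
where $c=\frac12$ in type $B$ and $c=0$ in type $D$. An anti-invariant element of the group ring of the weight lattice is determined by its coefficients at strictly dominant weights. The element $\Delta$ is anti-invariant, and $\Delta\operatorname{ch}L(\xi)$ is the anti-invariant element whose only strictly dominant term is $e^{\xi+\rho}$.

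**Schur functions** [Mac, I.3 and I.5]. Write $S_{\lambda/\kappa}$, $E_j$ and $H_j$ for the skew Schur, elementary and complete symmetric functions. Write $\lambda'$ for the conjugate of $\lambda$, and $\ell(\lambda)$ for its number of nonzero parts.

- For partitions $\kappa,\lambda$ with at most $k$ parts, the sum of $x_1^{u_1}\cdots x_n^{u_n}$ over the walks from $\kappa$ to $\lambda$ is the symmetric polynomial $S_{\lambda'/\kappa'}(x_1,\dots,x_n)$. This is the usual tableau formula, since each step adds a vertical strip.
- Pieri's rule says that $S_{\lambda'/(1^s)}=\sum S_\tau$, summed over the $\tau$ for which $\lambda'/\tau$ has $s$ cells, at most one in each row.
- In $n$ variables, put $a=\prod_{i<j}(x_j-x_i)$. Then $S_\tau=0$ if $\ell(\tau)>n$, and otherwise
$$aS_\tau=\det\left(x_i^{\tau_{n+1-j}+j-1}\right)_{i,j=1}^n.\tag{2}$$
- In infinitely many variables, the standard ring involution sends $S_{\lambda/\kappa}$ to $S_{\lambda'/\kappa'}$ and $H_j$ to $E_j$.

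**Littlewood's identities** [Mac, I.5, Exs. 4 and 5]. Let $P_d$ be the set of all partitions whose parts are divisible by $d$. Put
$$\Pi=\prod_i(1-x_i)^{2-d}\prod_{i<j}(1-x_ix_j).$$
Then
$$\sum_{\lambda\in P_d}S_\lambda=\prod_i\frac1{1-x_i^d}\prod_{i<j}\frac1{1-x_ix_j},\qquad\qquad\sum_{\lambda\in P_d}S_{\lambda'}=\frac1\Pi.\tag{3}$$

### 2.2 Proof of Theorem 2

Fix $s$, and let $J$ be the set of nonnegative integers among $s,s-d,s-2d,\dots$. It suffices to prove
$$F_s=\sum_{j\in J}\operatorname{ch}L(\xi_j).\tag{4}$$

For $r\in\mathbb Z/d\mathbb Z$, let $G_r=\sum e^{\operatorname{wt}}$, summed over the walks that start at $(s,0,\dots,0)$ and end with all coordinates congruent to $r$ modulo $d$. With $x_i=e^{-\epsilon_i}$, the tableau formula gives
$$G_r=e^{k\omega_n}\sum_{\substack{\lambda_1\ge\dots\ge\lambda_k\ge0\\ \lambda_1\equiv\dots\equiv\lambda_k\equiv r\ (\mathrm{mod}\ d)}}S_{\lambda'/(1^s)}(x_1,\dots,x_n).\tag{5}$$

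**Step 1: $G_0$ is $W$-invariant and equals $F_s$.**

By (5), each $G_r$ is invariant under permutations. We claim that changing the sign of one coordinate turns $G_r$ into $G_{r+1}$. It is enough to treat the last coordinate.

Split $\nu^{n-1}$ into maximal blocks of equal entries. In a block of length $b$, the last step raises the first $t$ entries, and $t\in\{0,\dots,b\}$ can be chosen independently for each block. Replace $t$ by $b-t$ in every block. This is an involution on walks. It replaces $u_n$ by $k-u_n$, so it negates the last coordinate of the weight. For $d=1$ this proves the claim.

For $d=2$, an endpoint of constant parity forces $t\in\{0,b\}$ in every block. The involution then changes the parity of every coordinate of the endpoint, and the claim again follows. Hence $G_0$ is $W$-invariant.

Next consider the map
$$\nu^i\longmapsto(i-\nu^i_k,\dots,i-\nu^i_1)\qquad(0\le i\le n).$$
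It is a bijection from the walks counted by $F_s$ to those counted by $G_n$, and it negates the weight. So $F_s$ is obtained from $G_n$ by changing all $n$ signs. By the claim, $F_s=G_{2n}=G_0$.

**Step 2: the sum with no bound on the number of rows.**

Work for a moment in infinitely many variables, and adjoin one more variable $z$ in the first identity of (3). Since $S_\lambda(z,x)=\sum_i z^iS_{\lambda/(i)}(x)$, we get
$$\sum_{i\ge0}z^i\sum_{\lambda\in P_d}S_{\lambda/(i)}=\frac{\sum_{j\ge0}H_jz^j}{1-z^d}\sum_{\lambda\in P_d}S_\lambda.$$
Take the coefficient of $z^s$, apply the standard involution, and use the second identity of (3). This gives the well-known formula
$$\Pi\sum_{\lambda\in P_d}S_{\lambda'/(1^s)}=\sum_{j\in J}E_j.\tag{6}$$

Now return to the $n$ variables $x_i=e^{-\epsilon_i}$, and put $N=\frac k2+n-1+c$. The product defining $\Delta$ reads
$$\Delta\,e^{k\omega_n}=(x_1\cdots x_n)^{-N}a\,\Pi.$$
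For every partition $\lambda$, put
$$A_\lambda=\Delta\,e^{k\omega_n}S_{\lambda'/(1^s)}.$$
By (6), and by (2) applied to $E_j=S_{(1^j)}$,
$$\sum_{\lambda\in P_d}A_\lambda=(x_1\cdots x_n)^{-N}\sum_{j\in J}aE_j=\sum_{j\in J}\ \sum_{w\in\mathfrak S_n}\operatorname{sgn}(w)\,e^{w(\xi_j+\rho)}.\tag{7}$$
By degree, each coefficient on the left is a finite sum. The strictly dominant terms on the right are exactly the $e^{\xi_j+\rho}$ with $j\in J$. Their weights have nonnegative coordinates, because $k\ge2$.

**Step 3: a degree count.**

Every $S_\tau$ in the Pieri expansion of $S_{\lambda'/(1^s)}$ has $\tau_1\ge\ell(\lambda)-1$. By (2), every monomial of $aS_{\lambda'/(1^s)}$ therefore contains some variable to a power at least $\ell(\lambda)+n-2$. Multiplication by the polynomial $\Pi$ cannot lower an exponent. Hence
$$e^v\text{ occurs in }A_\lambda\quad\Longrightarrow\quad\min_i v_i\le N-(\ell(\lambda)+n-2)=\tfrac k2+c+1-\ell(\lambda).\tag{8}$$

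Let $v$ be strictly dominant. We compute the coefficient of $e^v$ in $\Delta G_0$.

*Case $v_n\ge0$.* All coordinates of $v$ are nonnegative. By (5), $\Delta G_0$ is the left side of (7) with the terms $\ell(\lambda)\ge k+1$ omitted. By (8), every weight in an omitted term has a coordinate at most $c-\frac k2<0$. So $e^v$ has the same coefficient in $\Delta G_0$ as in (7).

*Case $v_n<0$.* This occurs only in type $D$. There $c=0$, and
$$\Delta=\prod_{i<j}(x_i+x_i^{-1}-x_j-x_j^{-1})$$
is unchanged by sign changes. By Step 1, the coefficient we want is that of $e^{v'}$ in $\Delta G_1$, where $v'=(v_1,\dots,v_{n-1},-v_n)$. All coordinates of $v'$ are positive. Every partition in the sum (5) for $G_1$ has $k$ odd parts, so it has length $k$. By (8), every weight in $\Delta G_1$ has a coordinate at most $1-\frac k2\le0$. So the coefficient is zero.

Thus $\Delta F_s=\Delta G_0$ is anti-invariant, and its strictly dominant terms are exactly the $e^{\xi_j+\rho}$ with $j\in J$. Weyl's formula gives (4). ∎

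## 3. Proof of Theorem 1, parts (B) and (D)

Build a tableau in $\mathcal T_s(m)$ by adding its entries in the order $m,m-1,\dots,1$, and subtract $(s,\dots,s)$ from each successive shape. This identifies $\mathcal T_s(m)$ with the sequences of $m$ steps of size one that start at $(0,\dots,0,-s)$ and stay weakly decreasing. The endpoint is
$$(|R_1|,\dots,|R_{k-1}|,\ |R_k|-s).\tag{9}$$

**(B)** A walk has weight $\xi_m$ exactly when its step sizes are $(0^{n-m},1^m)$. So the coefficient of $e^{\xi_m}$ in $F_s$ is $|\mathcal T_s(m)|$. Theorem 2 gives
$$\dim L(\xi_s)_{\xi_m}=|\mathcal T_s(m)|-|\mathcal T_{s-1}(m)|=|{}_s\mathfrak B_m^{(k)}|.$$

**(D)** A walk has weight $\mu$ exactly when its step sizes are $(0^{n-m-1},1^m,p)$. Its first $n-1$ steps amount to a tableau in $\mathcal T_s(m)$. To end in $2\mathbb Z^k$, the last step must raise exactly the odd coordinates of (9). This step is always allowed, because rounding up to an even integer preserves weak inequalities. It has size $p$ exactly when (1) holds.

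So the coefficient of $e^\mu$ in $F_s$ counts the tableaux in $\mathcal T_s(m)$ that satisfy (1). Condition (1) does not change when $s$ is replaced by $s-2$. Theorem 2 therefore gives $\dim L(\xi_s)_\mu=|{}_s\mathfrak D_m^{(k)}|$. ∎

## 4. The affine weights

### 4.1 Staircase weights in coordinates

We write out the definitions of [KLO, §§5–6]. The affine algebra has nodes $0,\dots,n$ and simple roots $\alpha_0,\dots,\alpha_n$. One chooses a subdiagram of type $B_n$ or $D_n$. Up to diagram symmetries, the choices are as follows.

| Type | Affine algebra | Nodes acting as $n,n-1,\dots,1$ of the finite diagram |
|---|---|---|
| $B$ | $B_n^{(1)}$ | $n,n-1,\dots,1$ |
| $B$ | $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$ | $0,1,\dots,n-1$ |
| $D$ | $B_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$ | $0,1,\dots,n-1$ |

The dominant integral weight $\Lambda$ has level $k$ and restricts to $\xi_s$ on the subdiagram. In type $D$ it is
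$$\Lambda=(k-2+\delta_{s,0}+\delta_{s,1})\Lambda_0+\Lambda_s.\tag{10}$$
We regard the root lattice of the subdiagram as a sublattice of the affine root lattice. A *staircase* of size $m$ is a sum of certain roots, called *columns*, of heights $m,m-1,\dots,1$.

**Type $B$.** The column of height $j$ is $\epsilon_{n+1-j}$, so the staircase is $C_m=(0^{n-m},1^m)$. The staircase weight of index $(m,s)$ is
$$\eta=\Lambda+C_s-C_m=\Lambda-(\xi_s-\xi_m).\tag{11}$$

**Type $D$.** The columns of height $j\le n-1$ are $\epsilon_{n-j}\pm\epsilon_n$, and the signs alternate along a staircase. Let $\bar m\in\{0,1\}$ be the parity of $m$. According to the sign of its first column, the staircase is
$$C_m^\pm=(0^{n-m-1},1^m,\pm\bar m).$$
Put $C_{-1}^+=0$. The staircase weight of index $(m,s-1)$ is $\eta=\Lambda+C_{s-1}^+-C$, where
$$C=\begin{cases}C_m^+&\text{if }m+s\text{ is odd},\\ C_m^-+\alpha_0-\alpha_1=C_m^-+2\epsilon_n&\text{if }m+s\text{ is even}.\end{cases}$$
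In both cases $C=(0^{n-m-1},1^m,p)-\bar s\,\epsilon_n$. Also $C_{s-1}^+=(0^{n-s},1^s)-\bar s\,\epsilon_n$. Hence
$$\eta=\Lambda-(\xi_s-\mu).\tag{12}$$

**An extra family in $B_n^{(1)}$.** For $1\le m\le n$, the index $(m,s-1)$ is also given to the weight defined as in type $D$, but with the tallest column of $C$ prolonged to height $n$. That column is then $\alpha_i+\alpha_2+\dots+\alpha_n$ with $i\in\{0,1\}$. This family includes the case $m=n$.

### 4.2 Proof of the affine assertion

We use the standard presentation of an integrable highest weight module for a symmetrizable Cartan matrix $(a_{ij})$ [Kac, Theorem 9.11 and Corollary 10.4]. The module $V(\Lambda)$ is the quotient of the free associative algebra on the $f_i$ by the sum of

- the two-sided ideal generated by the $(\operatorname{ad}f_i)^{1-a_{ij}}f_j$ for $i\ne j$, and
- the left ideal generated by the $f_i^{\Lambda(h_i)+1}$.

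The weight space of weight $\Lambda-\sum b_i\alpha_i$ is the part of multidegree $(b_i)$. It depends only on the relations that have degree at most $b_i$ in each $f_i$.

For the weights (11) and (12), the coefficient $b_i$ at the omitted node is zero. So, as also observed in [KLO, §1.2], the weight space is $L(\xi_s)_{\xi_m}$ or $L(\xi_s)_\mu$. Parts (B) and (D) give its dimension.

For the extra family we have $b_n=1$. Replace the double bond of $B_n^{(1)}$ by a single bond. The result is the diagram of $D_{n+1}$, with nodes $0,\dots,n$ acting as $n+1,\dots,1$. Only one relation changes: $(\operatorname{ad}f_n)^3f_{n-1}$ becomes $(\operatorname{ad}f_n)^2f_{n-1}$. Both have degree greater than one in $f_n$, so the dimension of the weight space does not change.

In $D_{n+1}$, the highest weight (10) becomes $\xi_s$. Prolonging the tallest column replaces $\epsilon_{n+1-m}$ by $\epsilon_1$. So the computation of (12), in rank $n+1$, shows that $\eta$ becomes
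$$k\omega_{n+1}-(1,0^{n-m},1^{m-1},p).$$
This is a permutation of $k\omega_{n+1}-(0^{n-m},1^m,p)$. By Weyl invariance and part (D) in rank $n+1$, its multiplicity is $|{}_s\mathfrak D_m^{(k)}|$. This completes the proof of Theorem 1. ∎
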